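\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red,citecolor=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\umdim}{\overline{\mathrm{mdim}_M}\,}
\newcommand{\udim}{\overline{\dim}_B\,}
\newcommand{\ldim}{\underline{\dim}_B\,}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of generic full metric mean dimension]{A short proof that generic homeomorphisms \\ have full metric mean dimension}
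\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric mean dimension; Generic homeomorphism; Pseudo-horseshoe.}
\subjclass[2020]{Primary: 37C20, 37C45. Secondary: 37B40.}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Carvalho, Rodrigues and Varandas: on a closed Riemannian manifold of dimension $m\geqslant 2$, a $C^0$-generic homeomorphism has upper metric mean dimension $m$. The whole construction consists of three applications of one lemma, which moves finitely many compact sets lying in disjoint balls into prescribed open sets. No smooth structure is used, and the generic lower bound $m$ holds for every distance compatible with the topology.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of K.~Yano \cite{Yano}, a $C^0$-generic homeomorphism of a compact smooth manifold of dimension $m\geqslant 2$ has infinite topological entropy. In other words, the entropy seen at scale $\vep$ diverges as $\vep\to 0$. The metric mean dimension of E.~Lindenstrauss and B.~Weiss \cite{LW} compares the speed of this divergence with $|\log\vep|$, and for a Riemannian distance it is at most $m$.

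\smallskip

A.~Velozo and R.~Velozo \cite{VV} showed that a homeomorphism with a fixed point can be approximated by homeomorphisms attaining this bound. M.~Carvalho, F.~B.~Rodrigues and P.~Varandas \cite{CRV} then proved that the upper metric mean dimension is generically equal to $m$. They start from the absorbing disks of M.~Hurley \cite{Hurley} and insert a pseudo-horseshoe at each step of a periodic orbit. Their pseudo-horseshoes are built in bi-Lipschitz charts, must have $\vep$-separated horizontal and vertical strips, and must be coherent with one another.

\smallskip

A second argument was given by J.~Muentes Acevedo, S.~Roma\~na and R.~Arias \cite{ARA}. It begins with an approximation by diffeomorphisms having a periodic point, glues in horseshoes with affine legs by extending homeomorphisms across annular regions, and counts separated orbits of the second iterate. The conservative version of the theorem is due to G.~Lacerda and S.~Roma\~na \cite{LR}, who use Markovian intersections among a grid of $\vep$-separated boxes and an extension theorem for regions bounded by bicollared spheres. There are also analogues for non-invertible maps \cite{Acevedo,KKO}. These rely on disjoint sets whose images cover a common set, a mechanism not available to homeomorphisms.

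\smallskip

The purpose of this note is to prove the theorem of \cite{CRV} with much less. What makes the constructions for homeomorphisms laborious is that the horseshoe is drawn in coordinates which respect the metric, so about $\vep^{-m}$ legs have to be positioned and made to cross correctly at the same time. We let the charts be arbitrary homeomorphisms, depending on $\vep$, and the two tasks become independent. The model is then just a tube with $N$ blocks placed in a row. We \emph{spread} the blocks, by choosing a chart in which the tube winds through $N$ given $\vep$-separated points. We \emph{squeeze} the image of each tube into the next one. Finally we \emph{fold} it, by sending the two faces of each block to opposite ends of that next tube. Each of the three steps is an application of Lemma~\ref{le:move}, a direct consequence of the fact that a finite set does not disconnect $\R^m$. Orbits are then found with the intermediate value theorem. We need no periodic points, absorbing disks, smooth approximations or extension theorems, and no control on the shape of any strip.

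\smallskip

Several ingredients are borrowed. Pseudo-horseshoes, and the idea of creating them by compressing a disk and displacing finitely many points, come from \cite{Yano} (see also \cite[Section~7]{CRV}). Placing one at every step of a cycle, and the final Baire argument, are taken from \cite{CRV}. Orbits are coded by small $\vep$-separated boxes as in \cite{LR}. The argument of Section~\ref{sec:separated} is the usual one for topological horseshoes, known as stretching along paths (cf.\ \cite{KY,PZ}), and the two lemmas of Section~\ref{sec:cells} are folklore. All of these are proved below in the form we need. Our contribution is to obtain the separation from the choice of the charts, and to reduce the whole perturbation to a single lemma.

\section{Metric mean dimension and box dimension}\label{sec:definitions}

Throughout, $X$ is a compact topological manifold without boundary, of dimension $m\geqslant 2$, and $d$ is a distance inducing its topology. We write $\dist(A,B)=\inf\{d(a,b)\colon a\in A,\ b\in B\}$.

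Let $f\colon X\to X$ be continuous. A set is \emph{$(n,\vep)$-separated} if any two distinct points $x,y$ of it satisfy $d(f^i(x),f^i(y))>\vep$ for some $0\leqslant i<n$. Let $s(f,n,\vep)$ be the largest cardinality of such a set.

\begin{definition}
The \emph{upper metric mean dimension} of $f$ is
$$\umdim(X,f,d)=\limsup_{\vep\to 0}\frac{h(f,\vep)}{|\log\vep|},\qquad\text{where}\quad h(f,\vep)=\limsup_{n\to+\infty}\frac1n\log s(f,n,\vep).$$
\end{definition}

For a non-empty $Y\subset X$, let $\nu(Y,\vep)$ be the largest number of points of $Y$ at mutual distances greater than $\vep$. The \emph{upper} and \emph{lower box dimensions} $\udim Y$ and $\ldim Y$ are the upper and lower limits of $\log\nu(Y,\vep)/|\log\vep|$ as $\vep\to0$. The distance enters our estimates through two standard facts.

First, $X$ is covered by $\nu(X,\vep)$ closed balls of radius $\vep$, and two points which visit the same balls at times $0,\dots,n-1$ are not $(n,2\vep)$-separated. Hence $s(f,n,2\vep)\leqslant\nu(X,\vep)^n$, and
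\begin{equation}\label{eq:upper}
\umdim(X,f,d)\leqslant\udim X.
\end{equation}
Second,
\begin{equation}\label{eq:lower}
\ldim V\geqslant m\qquad\text{for every non-empty open set } V\subset X.
\end{equation}
If $(X,d)$ has an atlas of bi-Lipschitz charts, then \eqref{eq:lower} and the equality $\udim X=m$ both follow by counting the points of a grid in a cube. This is all that is needed for the theorem of \cite{CRV}. For a general distance, \eqref{eq:lower} follows by applying to a closed $m$-dimensional disk in $V$ the inequality of Pontrjagin and Schnirelmann \cite{PS}: the lower box dimension of a compact metric space is at least its topological dimension.

\section{Main result}\label{sec:statement}

The $C^0$-topology on the group $\Homeo(X)$ of homeomorphisms of $X$ is given by the complete metric
$$D(f,g)=\max_{x\in X}\,\max\big\{d(f(x),g(x)),\ d(f^{-1}(x),g^{-1}(x))\big\}.$$

\begin{maintheorem}\label{thm:main}
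Let $X$ be a compact topological manifold without boundary, with $\dim X\geqslant 2$, and let $d$ be any distance inducing its topology. There is a dense $G_\delta$ set $\mathfrak R\subset\Homeo(X)$ such that
$$\dim X\leqslant\umdim(X,f,d)\leqslant\udim X\qquad\text{for every } f\in\mathfrak R.$$
In particular, if $(X,d)$ has an atlas of bi-Lipschitz charts, for instance if $X$ is smooth and $d$ is Riemannian, then
$$\umdim(X,f,d)=\dim X\qquad\text{for every } f\in\mathfrak R.$$
\end{maintheorem}

The last assertion is the main theorem of \cite{CRV}. (That paper also contains a separate result on interval maps, which is not considered here.) The bi-Lipschitz hypothesis does not appear in the statement given there, but it is assumed in the proof; see \cite[Remark~5.6 and Section~7]{CRV}. Some hypothesis on $d$ is necessary for the equality. Indeed, replacing $d$ by $\sqrt d$ preserves the topologies of $X$ and $\Homeo(X)$ and doubles the upper metric mean dimension of every map.

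\section{Cells}\label{sec:cells}

A \emph{cell} is an open subset of $X$ homeomorphic to $\R^m$. From now on, a \emph{chart} is any homeomorphism from $\R^m$ onto a cell. For an open set $U\subset X$, let $G(U)$ be the group of homeomorphisms of $X$ which are the identity outside some compact subset of $U$. Its elements map $U$ onto itself.

\begin{lemma}\label{le:move}
Let $U$ be a cell, let $C_1,\dots,C_r\subset U$ be pairwise disjoint cells, and let $K_j\subset C_j$ be compact. Given non-empty open sets $W_1,\dots,W_r\subset U$, not necessarily disjoint, there is $\rho\in G(U)$ such that $\rho(K_j)\subset W_j$ for every $j$.
\end{lemma}

\begin{proof}
If $v\in\R^m$ and $|v|<1$, the map $z\mapsto z+\max\{0,1-|z|\}\,v$ is a homeomorphism of $\R^m$, being the identity plus a contraction. It has compact support and sends $0$ to $v$. Hence, for every open set $O\subset X$, the orbits of $G(O)$ in $O$ are open, and there is only one orbit if $O$ is connected.

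Choose $2r$ distinct points $x_j\in C_j$ and $y_j\in W_j$. Since $m\geqslant2$, the complement of a finite set in $U$ is connected. So, for each $j$, some element of $G(U)$ sends $x_j$ to $y_j$ and fixes the other $2r-2$ points. The composition $\sigma$ of these $r$ maps satisfies $\sigma(x_j)=y_j$ for all $j$.

Identify $C_j$ with $\R^m$ so that $x_j$ is the origin. Some radial homeomorphism $\tau_j\in G(C_j)$ shrinks a ball containing $K_j$ into the neighborhood $\sigma^{-1}(W_j)$ of $x_j$. Take $\rho=\sigma\circ\tau_1\circ\dots\circ\tau_r$.
\end{proof}

The perturbation will be supported on a cycle of small cells, found by the first return argument of the $C^0$-closing lemma.

\begin{lemma}\label{le:cycle}
Given $f\in\Homeo(X)$ and $\delta>0$, there are $p\geqslant1$ and cells $V_i\subset U_i$, indexed by $i\in\Zp$, such that the $U_i$ are pairwise disjoint, have diameter smaller than $\delta$, and satisfy $f(\overline{V_i})\subset U_{i+1}$.
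\end{lemma}

\begin{proof}
Cover $X$ by finitely many cells of diameter smaller than $\delta$. Any orbit visits one of them, say $U$, at two different times, so some $x\in U$ has a first return time $p\geqslant1$ to $U$. The points $f^i(x)$ with $0<i<p$ lie outside $U$. They are distinct, because $f^i(x)=f^j(x)$ with $0<i<j<p$ would give the earlier return $f^{j-i}(x)=x$.

Let $U_0$ be an open ball in $U\cong\R^m$ containing $x$ and $f^p(x)$. As $\overline{U_0}\subset U$, there are cells $U_i\ni f^i(x)$, for $0<i<p$, of diameter smaller than $\delta$ and disjoint from $U_0$ and from each other. For $0\leqslant i<p$, let $V_i$ be a sufficiently small cell around $f^i(x)$.
\end{proof}

\section{Pseudo-horseshoes}\label{sec:horseshoes}

\subsection{The model in $\R^m$}
Fix $N\geqslant1$ and write the points of $\R^m$ as $(t,y)\in\R\times\R^{m-1}$. Define the open \emph{tube} and its two \emph{ends} by
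$$T=\{|y|<1\},\qquad T^-=T\cap\{t<1\},\qquad T^+=T\cap\{t>2N\}.$$
For $1\leqslant j\leqslant N$, define the $j$th \emph{block} and its two \emph{faces} by
$$S_j=\{2j-1\leqslant t\leqslant 2j,\ |y|\leqslant1\},\qquad S_j^-=S_j\cap\{t=2j-1\},\qquad S_j^+=S_j\cap\{t=2j\}.$$
The $N$ blocks are compact and lie in pairwise disjoint slabs of the form $(a,b)\times\R^{m-1}$, and the same is true of the $2N$ faces. Any chart maps these slabs, as well as $T$, onto cells. Thus Lemma~\ref{le:move} applies to the images under a chart of the blocks, and also to those of the faces.

\subsection{Pseudo-horseshoes in $X$}
We now join copies of the model in a cycle.

\begin{definition}\label{def:horseshoe}
A homeomorphism $g$ of $X$ has an \emph{$(N,\vep)$-pseudo-horseshoe} if there are $p\geqslant1$ and charts $(\phi_i)_{i\in\Zp}$ such that, for every $i$ and every $1\leqslant j\leqslant N$:
\begin{enumerate}
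\item $\dist\big(\phi_i(S_j),\phi_i(S_k)\big)>\vep$ whenever $k\neq j$;
\smallskip
\item $g(\phi_i(S_j))\subset\phi_{i+1}(T)$;
\smallskip
\item $g(\phi_i(S_j^-))\subset\phi_{i+1}(T^-)$ and $g(\phi_i(S_j^+))\subset\phi_{i+1}(T^+)$.
\end{enumerate}
\end{definition}

Condition (1) does not involve $g$, while (2) and (3) ask that $g$ map finitely many compact sets into given open sets. Therefore \emph{having an $(N,\vep)$-pseudo-horseshoe is a $C^0$-open property}.

\section{Separated sets}\label{sec:separated}

A pseudo-horseshoe offers $N$ choices at every iterate, whatever the length $p$ of the cycle.

\begin{proposition}\label{prop:separated}
If $g$ has an $(N,\vep)$-pseudo-horseshoe, then $h(g,\vep)\geqslant\log N$.
\end{proposition}

\begin{proof}
Say that a path \emph{crosses the $i$th tube} if it lies in $\phi_i(T)$, starts in $\phi_i(T^-)$ and ends in $\phi_i(T^+)$.

\medskip
\noindent\textbf{Claim}: \emph{If $\gamma$ crosses the $i$th tube and $1\leqslant j\leqslant N$, then $\gamma$ has a subpath lying in $\phi_i(S_j)$ whose image by $g$ crosses the $(i+1)$th tube.}
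\medskip

The first coordinate of $\phi_i^{-1}\circ\gamma$ is continuous, starts below $1$ and ends above $2N$. Let $b$ be the first time at which it equals $2j$, and let $a$ be the last time before $b$ at which it equals $2j-1$. Then $\gamma|_{[a,b]}$ runs inside $\phi_i(S_j)$ from $\phi_i(S_j^-)$ to $\phi_i(S_j^+)$, and the claim follows from conditions (2) and (3).

\smallskip

Fix a path $\gamma\colon I_0\to X$ crossing the $0$th tube, and a word $(j_0,\dots,j_{n-1})\in\{1,\dots,N\}^n$. Applying the claim $n$ times, we get compact intervals $I_0\supset I_1\supset\dots\supset I_n$ such that, for $0\leqslant i<n$,
$$g^i(\gamma(I_{i+1}))\subset\phi_i(S_{j_i})\qquad\text{and}\qquad g^{i+1}\circ\gamma|_{I_{i+1}}\ \text{ crosses the $(i+1)$th tube}.$$
So any $x\in\gamma(I_n)$ satisfies $g^i(x)\in\phi_i(S_{j_i})$ for $0\leqslant i<n$. Choose one such point for each word. By condition (1), these points form an $(n,\vep)$-separated set with $N^n$ elements.
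\end{proof}

\section{A $C^0$-perturbation along a cycle of cells}\label{sec:perturbation}

It remains to create pseudo-horseshoes with almost $\vep^{-m}$ blocks.

\begin{proposition}\label{prop:perturbation}
Let $f\in\Homeo(X)$, $\eta>0$ and $0<\alpha<m$. For every sufficiently small $\vep>0$, there is $g\in\Homeo(X)$ with $D(g,f)<\eta$ which has an $(N,\vep)$-pseudo-horseshoe with $N=\lceil\vep^{-\alpha}\rceil$.
\end{proposition}

\begin{proof}
Choose $0<\delta<\eta$ such that $d(x,y)<\delta$ implies $d(f^{-1}(x),f^{-1}(y))<\eta$, and take the cells $V_i\subset U_i$ given by Lemma~\ref{le:cycle}. They are finitely many and do not depend on $\vep$. So, by \eqref{eq:lower}, if $\vep$ is small enough then every $V_i$ contains $N=\lceil\vep^{-\alpha}\rceil$ points at mutual distances greater than $\vep$. Each of the following steps is carried out for all $i\in\Zp$ before the next one begins.

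\medskip
\noindent\textbf{Step 1: Spreading.} Surround these $N$ points by open sets $W_1,\dots,W_N\subset V_i$ so small that $\dist(W_j,W_k)>\vep$ for $j\neq k$. Let $\psi$ be any chart onto $V_i$. Lemma~\ref{le:move}, applied in $V_i$, gives $\rho\in G(V_i)$ with $\rho(\psi(S_j))\subset W_j$ for every $j$. Then $\phi_i=\rho\circ\psi$ is a chart onto $V_i$ which satisfies condition (1) of Definition~\ref{def:horseshoe}.

\medskip
\noindent\textbf{Step 2: Squeezing.} Lemma~\ref{le:move}, applied with $r=1$ and $C_1=U=U_{i+1}$, gives $\sigma_{i+1}\in G(U_{i+1})$ such that
$$\sigma_{i+1}\big(f(\overline{V_i})\big)\subset\phi_{i+1}(T).$$
Thus $e_i=\sigma_{i+1}\circ f\circ\phi_i$ is a chart whose image is contained in the cell $\phi_{i+1}(T)$.

\medskip
\noindent\textbf{Step 3: Folding.} Lemma~\ref{le:move}, applied in $\phi_{i+1}(T)$ to the images under $e_i$ of the $2N$ faces, gives $\tau_{i+1}\in G(\phi_{i+1}(T))$ such that
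$$\tau_{i+1}\big(e_i(S_j^-)\big)\subset\phi_{i+1}(T^-)\quad\text{and}\quad\tau_{i+1}\big(e_i(S_j^+)\big)\subset\phi_{i+1}(T^+)\qquad\text{for every } j.$$

\medskip

The maps $\tau_i\circ\sigma_i\in G(U_i)$ have disjoint supports. Let $\theta$ be their composition and set $g=\theta\circ f$. Since $f(V_i)\subset U_{i+1}$, we have $g\circ\phi_i=\tau_{i+1}\circ e_i$. Condition (2) then holds by Step~2, because $\tau_{i+1}$ preserves $\phi_{i+1}(T)$, and condition (3) holds by Step~3.

Finally, $\theta$ preserves each $U_i$ and is the identity elsewhere, so $\theta$ and $\theta^{-1}$ move every point by less than $\delta$. As $g^{-1}=f^{-1}\circ\theta^{-1}$, the choice of $\delta$ gives $D(g,f)<\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $k\geqslant1$, let $\mathcal O_k$ be the set of homeomorphisms which have an $(N,\vep)$-pseudo-horseshoe for some $0<\vep<1/k$ and some $N\geqslant\vep^{-(m-1/k)}$. This set is open, as observed after Definition~\ref{def:horseshoe}, and it is dense by Proposition~\ref{prop:perturbation}. By Baire's theorem,
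$$\mathfrak R=\bigcap_{k\geqslant1}\mathcal O_k$$
is a dense $G_\delta$ subset of $\Homeo(X)$. If $f\in\mathfrak R$, Proposition~\ref{prop:separated} provides scales $0<\vep_k<1/k$ such that
$$\frac{h(f,\vep_k)}{|\log\vep_k|}\geqslant m-\frac1k\qquad\text{for every } k\geqslant1.$$
Hence $\umdim(X,f,d)\geqslant m$. The upper bound is \eqref{eq:upper}, and $\udim X=m$ when there is an atlas of bi-Lipschitz charts. \qed

\begin{remark}
The proof also works when $X$ has a boundary. The interior of $X$ is invariant under every homeomorphism and is covered by finitely many cells of diameter smaller than $\delta$, namely the interiors of small coordinate balls and half-balls. It is therefore enough to use an interior orbit in Lemma~\ref{le:cycle}.
\end{remark}

\begin{remark}
The restriction $\alpha<m$ in Proposition~\ref{prop:perturbation} served only to ensure that $\alpha<\ldim V_i$ for every $i$. So the lower bound in Theorem~\ref{thm:main} can be replaced by the infimum of $\ldim V$ over all non-empty open sets $V\subset X$. This is the counterpart for homeomorphisms of the bound obtained in \cite[Theorem~A]{KKO} for generic chain transitive maps.
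\end{remark}

\end{document}
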